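\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionA}{Assumption A}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\dr}{\mathcal D}
\newcommand{\Enc}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bchi}{\bar\chi}
\newcommand{\indep}{\perp\!\!\!\perp}

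\title[Markov random fields with interacting noise]{Markov random fields from diffusions with interacting and degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study countably many stochastic differential equations, one at each vertex of a locally finite graph, in which both the drift and the diffusion coefficient of a particle may depend on the histories of its neighbors. For real-valued particles we show that the usual Lipschitz conditions suffice for the second-order Markov random field property to pass from the initial states to the trajectories. No ellipticity is needed, and the initial law need not have densities. The same holds in any dimension if the diffusion matrices are uniformly elliptic, or diagonal, or more generally consist of blocks with bounded condition number. This treats the case of interacting diffusion coefficients left open by Lacker, Ramanan and Wu. It also gives the $d$-separation Markov property for cyclic systems with multiplicative noise. Two examples on four vertices show that the Lipschitz condition can be replaced neither by H\"older continuity of every order less than one, nor by uniform ellipticity, even when pathwise uniqueness holds.
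\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Discussion of results}
Let $G=(V,E)$ be a locally finite graph, and let $N_v$ be the set of neighbors of $v$. We consider $\R^d$-valued processes solving
\begin{equation}\label{sde}
dX_v(t)=b_v(t,X_v,X_{N_v})\,dt+\sigma_v(t,X_v,X_{N_v})\,dW_v(t),\qquad v\in V,
\end{equation}
where the $W_v$ are independent Brownian motions and the coefficients may depend on the past. The question is whether the trajectories in a set $A$ are conditionally independent of the remaining ones, given the trajectories in the two layers of vertices around $A$. This is the second-order Markov random field (2MRF) property.

Lacker, Ramanan and Wu \cite[Theorems 2.4 and 2.7]{LRW} proved that the trajectories inherit this property from the initial states, extending work on lattice systems in \cite{Deu,CRZ,DR}. The property underlies the local equations for diffusions on trees \cite{LRWtree}. Their theorems require $\sigma_v$ to be bounded, to have a bounded inverse, and not to depend on $X_{N_v}$. They also require the finite-dimensional marginals of the initial law to have densities with respect to a product measure. The proof factorizes a Girsanov density relative to a product measure, and the discussion after \cite[Theorem 2.4]{LRW} singles out interacting diffusion coefficients as apparently inaccessible by that method.

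Later work has gone in several directions. Hu, Ramanan and Salkeld \cite{HRS} allow additive Gaussian noises such as fractional Brownian motion. For pure jump systems, Ganguly and Ramanan \cite{GR} remove the density assumption and prove a \emph{semi-global} property, in which $A$ may be infinite if its boundary is finite. For finite directed systems, Boeken and Mooij \cite{BM} prove the $d$-separation Markov property for a class of equations with additive noise. For general Lipschitz equations they prove the weaker $\sigma$-separation property, which is also the basis of \cite{KKM}. Since $\sigma$-separation never separates two vertices of one strongly connected component, it gives no information about \eqref{sde} on a connected undirected graph.

Our main result, Theorem \ref{th:mrf}, allows $\sigma_v$ to depend on the neighbors, to be unbounded and to vanish. When $d=1$ it assumes only Lipschitz coefficients and bounded initial second moments. When $d\ge2$ it assumes in addition a block condition on $\sigma_v\sigma_v^\top$, which is weaker than the ellipticity imposed in \cite{LRW}. The initial law may be singular, and the semi-global property is preserved as well. The Lipschitz condition is the one used in \cite[Proposition 2.6]{LRW} to verify the uniqueness hypothesis of that paper, now with the neighbors allowed in $\sigma_v$. Some condition of this kind is necessary: Example \ref{ex:elliptic} shows that the theorems of \cite{LRW} become false if one merely lets a measurable elliptic $\sigma_v$ depend on the neighbors. Corollary \ref{cor:dsep} extends the $d$-separation property to multiplicative and degenerate Brownian noise.

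The difficulty is that a trajectory reveals its own quadratic variation. Conditioning on the boundary therefore imposes exact constraints on the particles on both sides, and in general there is no dominating product measure. If the two sides react to each other with a time delay, conditional independence follows by induction. This is the rectangle property familiar from communication protocols; see \cite{LRWpca} for the 2MRF property in discrete time and \cite{BM} for its use with the Euler scheme. However, conditional independence is not preserved by weak limits, and a delay changes the quadratic variation, so one cannot expect convergence in total variation.

We instead replace each boundary trajectory by a randomized approximation, produced by what we call an encoder. The output is within distance of order $\eps$ of the trajectory and can be simulated from it. Its law barely changes in total variation when the coefficients are perturbed by a large multiple of $\eps$. The two sides can then be run using only each other's delayed outputs, with almost no effect on the law of these outputs. The stability of the encoder is proved by steering one process towards another and paying for the control with Girsanov's theorem, an idea taken from the generalized coupling method, in particular from Kulik and Scheutzow \cite{KS}. The addition of noise at a geometric sequence of scales is in the spirit of the tree mechanism of differential privacy \cite{DNPR}.

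Section \ref{sec:main} states the results. Section \ref{sec:reduction} derives them from the existence of encoders, which is proved in Sections \ref{sec:encoder} and \ref{sec:stability}. The examples are in Section \ref{sec:examples}.

\subsection{Notation and basic definitions}
Let $\C=C(\R_+;\R^d)$. For a path $x$, let $x[t]$ be its restriction to $[0,t]$ and let $\|x\|_{*,t}=\sup_{s\le t}|x(s)|$. For $A\subset V$ put $x_A=(x_v)_{v\in A}$. Matrices carry the operator norm, and $\lambda_{\min}$ is the least eigenvalue. Filtrations satisfy the usual conditions, and measurability of random variables is understood up to null sets. We write $\xi\indep\zeta\mid Y$ for conditional independence.

Let $\partial^2A$ be the set of vertices at distance $1$ or $2$ from $A$.

\begin{definition}
A random family $(Y_v)_{v\in V}$ is a \emph{2MRF} if $Y_A\indep Y_{V\setminus(A\cup\partial^2A)}\mid Y_{\partial^2A}$ for all finite $A$. It is a \emph{semi-global 2MRF} if this holds whenever $\partial^2A$ is finite.
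\end{definition}

For an It\^o process $\Phi$, let $\dr\Phi$ denote its drift. Suppose that $\Phi\ge0$, that $\Phi(0)$ is deterministic, and that $\dr\Phi\le f_1-f_2$ up to a bounded stopping time $\tau$, with $f_1,f_2\ge0$. Localization and optional stopping give, for $a>0$,
\begin{equation}\label{dynkin}
\max\Big\{\E\int_0^\tau f_2\,dt,\ a\,\PP\Big(\sup_{t\le\tau}\Phi(t)\ge a\Big)\Big\}\le\Phi(0)+\E\int_0^\tau f_1\,dt.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{The Markov random field property}
We allow directed interactions. Thus $V$ is countable, each $N_v$ is an arbitrary finite subset of $V\setminus\{v\}$, and $\bar N_v=N_v\cup\{v\}$. The coefficients $b_v$ and $\sigma_v$ are Borel maps from $\R_+\times\C^V$ to $\R^d$ and $\R^{d\times d}$, and their values at $(t,x)$ depend on $x$ only through $x_{\bar N_v}[t]$. The $W_v$ are independent $d$-dimensional Brownian motions, independent of $X(0)$.

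\begin{assumptionA}
We have $\sup_v\E|X_v(0)|^2<\infty$. For each $T$ there is $C_T<\infty$ such that, for all $v\in V$, $t\le T$ and $x,x'\in\C^V$, we have $|b_v(t,0)|+|\sigma_v(t,0)|\le C_T$ and
\[
|b_v(t,x)-b_v(t,x')|+|\sigma_v(t,x)-\sigma_v(t,x')|
\le C_T\Big(\|x_v-x'_v\|_{*,t}+\frac1{|N_v|}\sum_{u\in N_v}\|x_u-x'_u\|_{*,t}\Big).
\]
An empty average is zero.
\end{assumptionA}

Picard iteration gives a unique strong solution of \eqref{sde} with $\sup_v\E\|X_v\|_{*,T}^2<\infty$ for all $T$. We denote it by $X$.

\begin{definition}\label{def:regular}
A matrix-valued process $\sigma$ is \emph{balanced} if, for each $T$, there is almost surely a finite $\kappa$ such that
\begin{equation}\label{balanced}
|\sigma(t)|^2\le\kappa^2\lambda_{\min}\big(\sigma\sigma^\top(t)\big)
\end{equation}
for all $t\le T$. Note that $\sigma(t)=0$ is allowed. A vertex $v$ is \emph{regular} if, in some fixed orthonormal basis of $\R^d$, the rows of $\sigma_v(\cdot,X)$ can be grouped into balanced blocks $\sigma_{v,1},\dots,\sigma_{v,r}$ with $\sigma_{v,l}\sigma_{v,l'}^\top=0$ for $l\neq l'$.
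\end{definition}

\begin{remark}\label{rem:regular}
Under Assumption A, each of the following makes $v$ regular:
\begin{enumerate}[(a)]
\item $d=1$, or more generally $\sigma_v\sigma_v^\top$ is diagonal;
\item $\sigma_v$ has a bounded inverse, as in \cite{LRW};
\item $t\mapsto\sigma_v(t,X)$ is almost surely continuous with invertible values;
\item some rows of $\sigma_v$ vanish and the others are uniformly elliptic, as in kinetic models;
\item $\sigma_v$ is a real-valued functional times a constant matrix.
\end{enumerate}
\end{remark}

\begin{theorem}\label{th:mrf}
Let $N_v$ be the neighborhoods in a locally finite graph, and let Assumption A hold. If $d\ge2$, assume also that every vertex is regular. If $X(0)$ is a 2MRF, then so are $X$ and $X[t]$, for every $t>0$. The same is true for semi-global 2MRFs.
\end{theorem}

If $\bar N_v$ meets $A$, then $\bar N_v\subset A\cup\partial^2A$. Theorem \ref{th:mrf} is therefore the case $S=\partial^2A$ of the next result.

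\begin{theorem}\label{th:sep}
Let Assumption A hold. Let $A,S,B$ be a partition of $V$ such that $S$ is finite, the vertices of $S$ are regular, and no $\bar N_v$ meets both $A$ and $B$. If $X_A(0)\indep X_B(0)\mid X_S(0)$, then
\[
X_A[T]\indep X_B[T]\mid X_S[T]\quad\text{for all }T>0,\qquad\text{and}\qquad X_A\indep X_B\mid X_S.
\]
\end{theorem}

\subsection{Finite systems}
In a finite elliptic system the drift needs no regularity.

\begin{corollary}\label{cor:drift}
Let $V$ be finite, and let Assumption A hold with $b$ replaced by $0$. Suppose each $\sigma_v$ is bounded with bounded inverse, and $|b_v(t,x)|\le C_T(1+\sum_{u\in\bar N_v}\|x_u\|_{*,t})$ for $t\le T$. Then Theorems \ref{th:mrf} and \ref{th:sep} hold for the unique weak solution of \eqref{sde}.
\end{corollary}

Draw an arrow $u\to v$ when $u\in N_v$; directed cycles are allowed. For disjoint $A,S,B\subset V$, let $V'$ be the smallest set that contains $A\cup S\cup B$ and contains $N_v$ whenever it contains $v$. The moral graph on $V'$ joins two vertices if they lie in a common $\bar N_v$ with $v\in V'$. One says that $S$ \emph{$d$-separates} $A$ and $B$ if every path from $A$ to $B$ in this graph meets $S$ (see \cite{Spi} for this formulation).

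\begin{corollary}\label{cor:dsep}
Let $V$ be finite, let Assumption A hold, and let the $X_v(0)$ be independent. Suppose $S$ $d$-separates $A$ and $B$. If the particles are real-valued, or more generally if the vertices of $S$ are regular, then $X_A[T]\indep X_B[T]\mid X_S[T]$ for all $T$.
\end{corollary}

\subsection{Necessity of the hypotheses}

\begin{theorem}\label{th:sharp}
On the path with four vertices, with $d=1$ and independent bounded initial states, each of the following classes contains a system with a pathwise unique strong solution for which $X[t]$ is not a 2MRF for any $t>0$:
\begin{enumerate}[(i)]
\item $\sigma=0$, and the $b_v$ are bounded functions of time and the current state that are H\"older continuous in the state of every order less than one, uniformly in time;
\item $b=0$, and the $\sigma_v$ are progressively measurable with $1\le\sigma_v^2\le3$.
\end{enumerate}
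\end{theorem}

\begin{remark}
We do not know whether regularity can be dropped when $d\ge2$, or whether $S$ may be infinite. Our results also do not contain the non-Lipschitz cases of \cite{LRW}, apart from those in Corollary \ref{cor:drift}.
\end{remark}

\section{Proof of the Markov random field property}\label{sec:reduction}

Fix $T<\infty$. Unless stated otherwise, processes in Sections \ref{sec:reduction}--\ref{sec:stability} are indexed by $[0,T]$.

\subsection{A criterion for conditional independence}
Conditional independence does pass to a limit if the approximate conditioning variables carry no extra information. Related closure results appear in \cite{BG}.

\begin{lemma}\label{le:limit}
Let $\xi,Y,\zeta$ be random elements of Polish spaces. Let $(\xi_n,Y_n,\zeta_n)$, defined on extensions of the probability space, converge to $(\xi,Y,\zeta)$ in probability. Suppose that $Y_n\indep\xi\mid Y$. Suppose also that the law of $(\xi_n,Y_n,\zeta_n)$ is within $o(1)$, in total variation, of a law $Q_n$ under which the first and third coordinates are conditionally independent given the second. Then $\xi\indep\zeta\mid Y$.
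\end{lemma}

\begin{proof}
Let $f$ be bounded and continuous, and write $\E[f(\xi)\mid Y]=\phi(Y)$. Let $f_n$ be the conditional expectation under $Q_n$ of $f$ of the first coordinate, as a function of the second. The hypotheses give
\begin{equation}\label{approxci}
\sup_{|h|\le1}\big|\E\big[(f(\xi)-f_n(Y_n))\,h(Y_n,\zeta_n)\big]\big|\to0.
\end{equation}
In particular $f_n(Y_n)-\E[f(\xi)\mid Y_n]\to0$ in $L^1$. Moreover $\E[f(\xi)\mid Y_n]=\E[\phi(Y)\mid Y_n]$, and for bounded continuous $\psi$,
\[
\E\big|\E[\phi(Y)\mid Y_n]-\phi(Y)\big|\le2\E|\phi(Y)-\psi(Y_n)|\to2\E|\phi(Y)-\psi(Y)|.
\]
The limit can be made arbitrarily small, so $f_n(Y_n)\to\phi(Y)$ in $L^1$. Now \eqref{approxci} yields $\E[(f(\xi)-\phi(Y))h(Y,\zeta)]=0$ for all bounded continuous $h$.
\end{proof}

\subsection{Encoders}
An \emph{input} is a pair $(b,\sigma)$ of progressively measurable processes with values in $\R^n$ and $\R^{n\times d}$ and with bounded paths. An \emph{encoder} is a rule that takes an $\F_0$-measurable point $x$, an input, and a Brownian motion $Z$ of a fixed finite dimension, and returns a continuous $\R^n$-valued process $Y=\Enc(x,b,\sigma,Z)$ with $Y(0)=x$. We require three properties:
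\begin{itemize}
\item $Y[t]$ is measurable with respect to $(x,b[t],\sigma[t],Z[t])$;
\item inputs that agree up to a stopping time give outputs that agree up to that time;
\item the output is the same under any two equivalent measures that make $Z$ a Brownian motion.
\end{itemize}
By the last property, $\Enc$ also makes sense if $Z$ is a Brownian motion only under an equivalent measure. Our encoders are defined by stochastic differential equations with locally Lipschitz coefficients, for which all three properties are standard.

Given $\theta\in(0,1)$ and $\bar\eps>0$, set
\begin{equation}\label{scales}
\lambda=\theta^{-4},\qquad\eps(t)=\bar\eps e^{\lambda t},\qquad\nu(t)=\eps(t)/\theta,\qquad\alpha=(\sigma\sigma^\top+\nu^2I)^{1/2}.
\end{equation}
In the next proposition, and in Sections \ref{sec:encoder} and \ref{sec:stability}, $X$ denotes a single It\^o process.

\begin{proposition}\label{pr:encoder}
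Let $dX=b\,dt+\sigma\,dW$, where $(b,\sigma)$ is an input and $\sigma$ is balanced. Assume $\sigma(t)=\Sigma(t,\Xi)$, where $\Xi$ is a random element of a Polish space and $\Sigma$ is Borel and continuous in its second argument. Fix $K\ge1$ and $\eta\in(0,1)$. For every sufficiently small $\theta$, and then for every sufficiently small $\bar\eps$, there is an encoder $\Enc$ with the following properties. Adjoin a Brownian motion $(\widetilde W,\widehat Z)$ independent of the original probability space, and put
\[
\beta_0=\int_0^\cdot\alpha^{-1}(\sigma\,dW+\nu\,d\widetilde W),\qquad Z=(\beta_0,\widehat Z),\qquad Y=\Enc(X(0),b,\sigma,Z).
\]
\begin{enumerate}[(i)]
\item $Y$ is measurable with respect to $(X,\widetilde W,\widehat Z)$.
\item With probability at least $1-\eta$, we have $|Y-X|\le3\eps$ on $[0,T]$.
\item Let $(b',\sigma')$ be any input, in any larger filtration for which $(W,\widetilde W,\widehat Z)$ is a Brownian motion. There are progressively measurable $O$ and $w$, with $O$ an orthogonal matrix and $\int_0^T|w|^2dt\le\eta$, such that $Z'=\int_0^\cdot O\,dZ+\int_0^\cdot w\,dt$ satisfies
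\[
\PP\Big(|b'-b|+|\sigma'-\sigma|\le K\eps\text{ on }[0,T],\ \ \Enc(X(0),b',\sigma',Z')\ne Y\Big)\le\eta.
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{th:sep}}
Split each $X_v$, $v\in S$, into the blocks of Definition \ref{def:regular}. Let $\mathcal I$ be the finite set of all these blocks, and write $X_i,b_i,\sigma_i$ for the components belonging to $i\in\mathcal I$. Put a block of $v$ in $\mathcal I_A$ if $\bar N_v\cap B=\emptyset$, and in $\mathcal I_B$ otherwise. The coefficients indexed by $A\cup\mathcal I_A$ then depend only on the coordinates in $A\cup S$. Those indexed by $B\cup\mathcal I_B$ depend only on the coordinates in $B\cup S$.

Fix $\eta\in(0,1)$, and let $K=K(\eta)$ be the constant specified in Step 1. Apply Proposition \ref{pr:encoder} to each $X_i$, with independent auxiliary Brownian motions and with common values of $\theta$ and $\bar\eps$ such that $\eps(T)\le\eta$. This gives $\Enc_i$, $Z_i$ and $Y_i$. We assemble the $Y_i$ into $Y=(Y_v)_{v\in S}$. By (i),
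\begin{equation}\label{noleak}
Y\indep X_A[T]\mid X_S[T].
\end{equation}
Distinct blocks of one vertex satisfy $\sigma_i\sigma_{i'}^\top=0$. By L\'evy's characterization, the $Z_i$, $i\in\mathcal I$, and the $W_v$, $v\notin S$, are therefore independent Brownian motions.

\smallskip\noindent\emph{Step 1: driving the system by $Y$.}
Choose $h>0$ so that, with probability at least $1-\eta$, we have $|Y_v((t-h)^+)-Y_v(t)|\le\bar\eps$ for all $t$ and all $v\in S$. Define $X'$ by $X'(0)=X(0)$ and
\begin{equation}\label{driven}
\begin{aligned}
X'_v(t)&=Y_v((t-h)^+),&&v\in S,\\
dX'_v&=b_v(t,X')\,dt+\sigma_v(t,X')\,dW_v,&&v\notin S.
\end{aligned}
\end{equation}
For any continuous adapted $Y$ with $Y(0)=X_S(0)$, this system is solved by Picard iteration after stopping $Y-Y(0)$ at large levels. Write $b'_i=b_i(\cdot,X')$ and $\sigma'_i=\sigma_i(\cdot,X')$.

Let $\Delta_v=X'_v-X_v$, and let $\tau$ be the first time that $|\Delta_v|\ge5d\eps$ for some $v\in S$, capped at $T$. By (ii), $\PP(\tau<T)\le(|\mathcal I|+1)\eta$. Set $H_v(t)=\sup_{s\le t\wedge\tau}|\Delta_v(s)|/\eps(s)$, so that $H_v\le5d$ for $v\in S$. Since $\eps$ increases, $\|\Delta_v\|_{*,t}\le\eps(t)H_v(t)$ for $t\le\tau$. For $v\notin S$, integration by parts gives
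\[
|\Delta_v(t)|\le2\eps(t)\sup_{s\le t}\Big|\int_0^s\eps^{-1}d\Delta_v\Big|.
\]
Doob's inequality and Assumption A now yield
\[
\sup_v\E H_v(t)^2\le25d^2+C\int_0^t\sup_v\E H_v(s)^2\,ds,
\]
where $C$ depends only on $d,T,C_T$. The left side is finite, so Gronwall's inequality bounds it by a constant depending only on $d,T,C_T$. By Chebyshev's inequality we can thus fix $K$ in advance, depending only on $\eta,|S|,d,T,C_T$, so that
\begin{equation}\label{close}
|b'_i-b_i(\cdot,X)|+|\sigma'_i-\sigma_i(\cdot,X)|\le K\eps\quad\text{on }[0,T],\text{ for all }i\in\mathcal I,
\end{equation}
with probability at least $1-(|\mathcal I|+2)\eta$. The same bounds show that
\begin{equation}\label{inprob}
(X'_A,Y,X'_B)\to(X_A[T],X_S[T],X_B[T])\quad\text{in probability as }\eta\to0,
\end{equation}
in the product topology.

\smallskip\noindent\emph{Step 2: a change of measure.}
Apply (iii) to the inputs $(b_i',\sigma_i')$ to obtain $Z'_i$. By \eqref{close}, the event
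\[
\Omega'=\{\Enc_i(X_i(0),b'_i,\sigma'_i,Z'_i)=Y_i\text{ for all }i\in\mathcal I\}
\]
has probability at least $1-(2|\mathcal I|+2)\eta$. The drifts of the $Z'_i$ have total energy at most $|\mathcal I|\eta$. By the theorems of L\'evy and Girsanov there is a measure $\QQ\sim\PP$, equal to $\PP$ on $\F_0$, under which the $Z'_i$ and the $W_v$, $v\notin S$, are independent Brownian motions. The relative entropy of $\PP$ with respect to $\QQ$ is at most $|\mathcal I|\eta/2$. Hence $\|\PP-\QQ\|_{\rm TV}\to0$ as $\eta\to0$, by Pinsker's inequality.

\smallskip\noindent\emph{Step 3: a system with exact conditional independence.}
Define $(X^\circ,Y^\circ)$ by \eqref{driven}, with $(X^\circ,Y^\circ)$ in place of $(X',Y)$, together with
\[
Y_i^\circ=\Enc_i\big(X_i(0),b_i(\cdot,X^\circ),\sigma_i(\cdot,X^\circ),Z'_i\big),\qquad i\in\mathcal I.
\]
Because of the delay, this is a recursive definition: with $t_k=kh\wedge T$, the path $Y^\circ[t_k]$ and the noises determine $X^\circ[t_{k+1}]$ and then $Y^\circ[t_{k+1}]$. By induction on $k$, we have $(X^\circ,Y^\circ)=(X',Y)$ up to the first time at which one of the equalities defining $\Omega'$ fails. In particular they agree on $\Omega'$.

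Let $\F_A$ be generated by $X_A(0)$, $W_A$ and $(Z'_i)_{i\in\mathcal I_A}$. Define $\F_B$ similarly, and let $\G_k$ be generated by $Y^\circ[t_k]$. Since $Y^\circ(0)=X_S(0)$, we have $\F_A\indep\F_B\mid\G_0$ under $\QQ$. The paths $X_A^\circ[t_{k+1}]$ and $Y^\circ_{\mathcal I_A}[t_{k+1}]$ are $\F_A\vee\G_k$-measurable, and likewise for $B$. A relation $\F_A\indep\F_B\mid\G$ remains true if $\G$ is enlarged by a sub-$\sigma$-field of $\F_A\vee\G$, or by one of $\F_B\vee\G$. Using this twice at each step, we get $\F_A\indep\F_B\mid\G_k$ for all $k$. Thus $X_A^\circ\indep X_B^\circ\mid Y^\circ$ under $\QQ$.

By Step 2, the total variation distance between the $\PP$-law of $(X'_A,Y,X'_B)$ and the $\QQ$-law of $(X^\circ_A,Y^\circ,X^\circ_B)$ tends to zero with $\eta$. Lemma \ref{le:limit}, \eqref{noleak} and \eqref{inprob} give the first assertion of the theorem. For the second, apply the first to bounded functions of $X_A[s]$ and $X_B[s]$, let $T\to\infty$ using martingale convergence, and use the monotone class theorem. \qed

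\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:drift}]
Theorem \ref{th:sep} applies to the driftless system. By Girsanov's theorem, the law of the system with drift on $[0,T]$ has density $\prod_v\exp(M_v(T)-\frac12[M_v](T))$ with respect to the driftless law, where $M_v=\int(\sigma_v\sigma_v^\top)^{-1}b_v\cdot dX_v$. The exponential is a true martingale because the diffusion coefficient is bounded and $\sigma_v^{-1}b_v$ has linear growth \cite[Lemma B.1]{LRW}. Each $M_v$ is a function of $X_{\bar N_v}$. So the density is a function of $X_{A\cup S}[T]$ times a function of $X_{B\cup S}[T]$. By Bayes' formula, such a density preserves conditional independence given $X_S[T]$. The infinite horizon follows as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dsep}]
The equations indexed by $V'$ form a closed system. Let $A'$ be the set of vertices joined to $A$ in the moral graph by a path avoiding $S$, and let $B'=V'\setminus(A'\cup S)\supset B$. Each $\bar N_v$, $v\in V'$, is a clique of that graph, so it cannot meet both $A'$ and $B'$. Apply Theorem \ref{th:sep}.
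\end{proof}

\section{Construction of the encoder}\label{sec:encoder}

We now work in the setting of Proposition \ref{pr:encoder}. The encoder must conceal small changes in the quadratic variation. It has two modes. When $\sigma$ is nondegenerate and well predicted, it rescales the increments of the process so that their covariance equals the prediction. At other times it adds layers of bounded noise, each faster and smaller than the previous one, until the total covariance is insensitive to $\sigma$.

\subsection{Predicting the diffusion coefficient}
Fix $\delta\in(0,1/16]$ and let $\alpha^\circ=(\sigma\sigma^\top)^{1/2}$.

\begin{lemma}\label{le:predict}
There are finitely many times $t_l$, disjoint Borel sets $F_l\subset(t_l,T]$, and a Borel map $\pi$ from symmetric matrices to symmetric matrices, such that:
\begin{enumerate}[(a)]
\item $[0,T]\setminus\bigcup_lF_l$ has Lebesgue measure at most $\delta$;
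\item with probability at least $1-\delta$, $|\pi(\alpha^\circ(t_l))-\alpha^\circ(t)|\le\delta/2$ for all $l$ and all $t\in F_l$;
\item almost surely, $\pi$ is constant near each $\alpha^\circ(t_l)$;
\item $\alpha^\circ(t_l)$ is measurable with respect to $X[t_l]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a compact set $\mathcal K$ with $\PP(\Xi\in\mathcal K)\ge1-\delta$. The map $t\mapsto(\Sigma\Sigma^\top)^{1/2}(t,\cdot)$ is Borel with values in the separable space of continuous matrix functions on $\mathcal K$. So $[0,T]$ splits into countably many Borel sets whose images have diameter at most $\delta/4$. By Lebesgue differentiation and Fubini's theorem, for almost every $t$ the matrix $\sigma\sigma^\top(t)$ is almost surely the left derivative of the quadratic variation of $X$. Discard all other times. Keep finitely many sets of positive measure that cover all but measure $\delta/2$. In each of them choose $t_l$ near the infimum, and let $F_l$ be the part of the set to the right of $t_l$. This gives (a) and (d). Let $\pi$ round each entry to a grid so fine that $|\pi(a)-a|\le\delta/4$. This gives (b). Shifting the grid so that its midpoints are not atoms of any entry of any $\alpha^\circ(t_l)$ gives (c).
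\end{proof}

\subsection{The equations}
On the open unit ball of $\R^n$ define
\[
\Psi(z)=(1-|z|^2)^{-1},\qquad g(z)=\Psi(z)^2z.
\]
The drift $-g$ will keep the added noises bounded. Fix $M=8^8$ and an integer $J\ge1$. The driving Brownian motion is $Z=(\beta,\gamma)$, where $\beta=(\beta_0,\dots,\beta_J)$, each $\beta_j$ is $n$-dimensional, and $\gamma$ is scalar.

For an arbitrary input $(b,\sigma)$, with $\alpha$ as in \eqref{scales}, put
\[
\hat\alpha(t)=\sum_l\one_{F_l}(t)\,\pi(\alpha^\circ(t_l)),\qquad
\chi=\one\{\lambda_{\min}(\hat\alpha)\ge\sqrt\delta,\ |\hat\alpha-\alpha|\le\delta\},\qquad\bchi=1-\chi.
\]
Let $\Gamma=\hat\alpha\alpha^{-1}$ and $\rho_*=\delta^2/\eps^2$. Then
\begin{equation}\label{goodmode}
|\alpha^{-1}|\le2/\sqrt\delta\quad\text{and}\quad|\Gamma-I|\le1/2\qquad\text{when }\chi=1.
\end{equation}
Let $s_0=|\alpha|$, and let $R$ solve
\begin{equation}\label{R}
dR=\bchi\big[(3/R-s_0/\eps)\,dt+d\gamma\big],\qquad R(0)=1.
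\end{equation}
The quantity $\eps/R$ serves as a noisy running average of $s_0$. Define
\[
s_j=2^j\max\{s_0,M^j\eps/R\}\quad(j\ge1),\qquad\eps_j=2^{-j}\eps,\quad\rho_j=s_j^2/\eps_j^2\quad(j\ge0),
\]
\[
a_0=\alpha,\qquad a_1=(s_1^2I-\alpha^2)^{1/2},\qquad a_j=(s_j^2-s_{j-1}^2)^{1/2}I\quad(j\ge2).
\]
Since $s_j\ge2s_{j-1}$, for $j\ge1$ we have
\begin{equation}\label{aj}
\sum_{i=0}^ja_i^2=s_j^2I,\qquad|a_j|\le s_j,\qquad|a_j^{-1}|\le2/s_j,\qquad\rho_j=16^j\max\{\rho_0,M^{2j}R^{-2}\}.
\end{equation}
Starting from $U(0)=x$ and $L_*(0)=L_j(0)=0$, solve
\begin{align}
dU&=b\,dt+\alpha\,d\beta_0,\label{U}\\
dL_*&=\chi\big[(\Gamma-I)\,dU-\eps\rho_*\Gamma g(z_*)\,dt\big],&z_*&=L_*/\eps,\label{Lstar}\\
dL_j&=\bchi\big[a_j\,d\beta_j-\eps_j\rho_jg(z_j)\,dt\big],&z_j&=L_j/\eps_j,\quad1\le j\le J.\label{Lj}
\end{align}
The output is
\begin{equation}\label{output}
\Enc(x,b,\sigma,Z)=U+L_*+\sum_{j=1}^JL_j.
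\end{equation}

\subsection{Confinement}
Say that an It\^o process $z$ in the open unit ball, with $z(0)=0$, is \emph{confined at rate $\rho$} if $\rho$ is a nonnegative progressively measurable process, the diffusion matrix of $z$ has norm at most $\sqrt\rho$, and
\begin{equation}\label{confined}
\langle z,\dr z\rangle\le\rho\big(1-\tfrac12|z|^2\Psi(z)^2\big).
\end{equation}
The next lemma is proved in Appendix \ref{ap}.

\begin{lemma}\label{le:barrier}
\begin{enumerate}[(a)]
\item We have $\langle z-z',g(z)-g(z')\rangle\ge|z-z'|^2$ on the ball. If $|z|<1$ and $\Psi(z)|z'-z|\le1/4$, then $|z'|<1$ and $|g(z')-g(z)|\le C\Psi(z)^3|z'-z|$.
\item If $z$ is confined at rate $\rho$, then $\dr\Psi(z)^q\le\rho\,(C_q-\Psi(z)^{q+2})$ for every $q\ge1$, where $C_q$ depends only on $q,n$.
\item Suppose also that $y$ is an $\R^n$-valued It\^o process whose diffusion matrix has norm at most $\mu$, and that $\langle y,\dr y\rangle\le-c\rho|y|^2+\mu^2$, for a process $\mu\ge0$ and a constant $c>0$. There are $H,C>0$, depending only on $c,n$, such that for $p\in\{1,2\}$ the process $\Phi=(H+\Psi(z)^{6p})|y|^{2p}$ satisfies
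\[
\dr\Phi\le-c\rho\,\Phi+C\Psi(z)^{6p}|y|^{2p-2}\mu^2.
\]
\end{enumerate}
\end{lemma}

Equations \eqref{R}, \eqref{Lstar} and \eqref{Lj} are locally Lipschitz while $R>0$ and $|z_*|,|z_j|<1$. It\^o's formula gives
\begin{equation}\label{Rdrift}
\dr R^2=\bchi(7-2R\sqrt{\rho_0}),\qquad
\dr R^{-2}=\bchi R^{-2}\Big(\frac{2\sqrt{\rho_0}}R-\frac3{R^2}\Big)\le\bchi R^{-2}(\rho_0-2R^{-2}).
\end{equation}
As $\rho_0$ has bounded paths, $R$ stays in $(0,\infty)$. Dividing by $\eps_j$ or $\eps$ only adds the inward drift $-\lambda z$. Hence $z_j$ is confined at rate $\bchi\rho_j$. By \eqref{goodmode} and $(\Gamma-I)\alpha=\hat\alpha-\alpha$, the process $z_*$ is confined at rate $\chi\rho_*$ as long as $\eps|b|\le\delta^2$. In general it satisfies \eqref{confined} with $1$ replaced by the pathwise bounded process $\eps|b|/\delta^2$. In either case the proof of Lemma \ref{le:barrier}(b) shows that the drift of $\Psi$ is pathwise bounded above, so the unit sphere is never reached. Thus \eqref{output} defines an encoder.

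\begin{proof}[Proof of Proposition \ref{pr:encoder}(i) and (ii)]
For the given $\beta_0$ we have $U=X+\int\nu\,d\widetilde W$. The process $\hat\alpha$ is adapted to $X$ by Lemma \ref{le:predict}(d). Up to a $dt\otimes d\PP$-null set, so are $\alpha$ and $\chi$. Equations \eqref{R}, \eqref{Lstar} and \eqref{Lj} involve only these processes, $U$, and $\widehat Z=(\beta_1,\dots,\beta_J,\gamma)$. This proves (i).

We always have $|L_*|+\sum_j|L_j|\le2\eps$. The process $u=(U-X)/\eps$ solves $du=-\lambda u\,dt+\theta^{-1}d\widetilde W$, so
\[
\dr|u|^6\le-6\theta^{-4}|u|^6+C\theta^{-2}|u|^4\le C\theta^2.
\]
By \eqref{dynkin}, $\PP(\sup|u|\ge1)\le CT\theta^2$. This proves (ii) for small $\theta$.
\end{proof}

We record two bounds for this choice of input and noise:
\begin{equation}\label{moments}
\E\int_0^T\bchi R\sqrt{\rho_0}\,dt\le\frac{1+7T}2,\qquad\sup_{1\le j\le J}\ \sup_{t\le T}\E\Psi(z_j(t))^{12}\le C.
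\end{equation}
The first follows from \eqref{Rdrift} and \eqref{dynkin}. For the second, condition on $(\sigma,\gamma)$, which is independent of $\beta_j$. Then $\Lambda(t)=\int_0^t\bchi\rho_j\,ds$ is deterministic. By Lemma \ref{le:barrier}(b), $e^{\Lambda}(\Psi(z_j)^{12}-C_{12})$ is a local supermartingale that is bounded below. Hence $\E\Psi(z_j(t))^{12}\le\max\{1,C_{12}\}$.

\section{Stability of the encoder}\label{sec:stability}

This section proves Proposition \ref{pr:encoder}(iii). Primes denote quantities computed from $(b',\sigma')$. We will arrange that $R'=R$, and we define $s'_j,a'_j,\rho'_j$ using $R$.

\subsection{Preliminary reductions}
Fix a deterministic $\kappa\ge1$ for which \eqref{balanced} holds on $[0,T]$ with probability at least $1-\eta/4$. The remaining parameters are chosen in the order $\theta,\delta,\bar\eps,J$, with $K\theta\le1/2$ and $\eps(T)\le\delta^2$. Constants $C$ depend only on $n,T,K,\kappa$. Constants $C_\theta$ may also depend on $\theta$. Neither kind depends on $\delta,\bar\eps,J$ or $(b',\sigma')$.

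Put
\[
e=|\alpha'-\alpha|/\eps,\qquad k=\min\{j\ge1:M^j\eps/R\ge2s_0\}.
\]
Let $\tau_0$ be the infimum, capped at $T$, of the times at which one of the following fails:
\begin{enumerate}[(C1)]
\item $|b'-b|+|\sigma'-\sigma|\le K\eps$;
\item inequality \eqref{balanced};
\item $\eps|b|\le\delta^2$;
\item $\hat\alpha'=\hat\alpha$ and $\chi'=\chi$;
\item $k\le J$.
\end{enumerate}
Let $\Omega_K$ be the event that (C1) holds on $[0,T]$.

Under (C1) and (C2), for all $u\in\R^n$,
\begin{equation}\label{alpha}
\tfrac12|\alpha u|\le|\alpha'u|\le2|\alpha u|,\qquad|\alpha^{-1}|\le\min\{1/\nu,\kappa/s_0\},\qquad e\le C(\one_{\{\sigma\ne0\}}+\theta).
\end{equation}
The first two statements follow from $|\alpha u|^2=|\sigma^\top u|^2+\nu^2|u|^2$ and $K\eps\le\nu/2$. For the third, note that positive definite matrices satisfy
\begin{equation}\label{sqrt}
|a'-a|\le|a^{-1}|\,|a'^2-a^2|.
\end{equation}
Indeed, if $u$ is a unit eigenvector of $a'-a$ with eigenvalue $r$, then $\langle u,(a'^2-a^2)u\rangle=r\langle u,(a'+a)u\rangle$. Therefore $e\le|\alpha^{-1}|(2K|\sigma|+K^2\eps)\le2\kappa K\one_{\{\sigma\neq0\}}+K^2\theta$.

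Given $\theta$ and $\delta$, for all small $\bar\eps$ and then large $J$ we have
\begin{equation}\label{tau0}
\PP(\Omega_K,\ \tau_0<T)\le\eta/4+2\delta.
\end{equation}
To see this, let $\bar\eps\to0$. The probability that (C3) fails at some time tends to zero. By Lemma \ref{le:predict}(c), so does the probability of $\Omega_K\cap\{\hat\alpha'\ne\hat\alpha\}$, uniformly in $\sigma'$. On the event in Lemma \ref{le:predict}(b), under (C1) and (C2), both $|\hat\alpha-\alpha|$ and $|\hat\alpha-\alpha'|$ are at most $\delta/2+\nu+C\eps\le\delta$ on $\bigcup_lF_l$. Outside this set $\chi=\chi'=0$. This handles (C4). Finally, $k$ has bounded paths and does not depend on $J$, which handles (C5).

On the same event from Lemma \ref{le:predict}(b), we have $\chi(t)=1$ whenever $t\in\bigcup_lF_l$ and $\lambda_{\min}(\alpha^\circ(t))\ge2\sqrt\delta$. Under (C2), $\sigma\ne0$ implies $\lambda_{\min}(\alpha^\circ)>0$. Thus Lemma \ref{le:predict}(a) and \eqref{alpha} give
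\begin{equation}\label{Theta}
\E\int_0^{\tau_0}\bchi e^8\,dt\le C\Theta^4,\qquad
\Theta:=\Big(\theta+\delta+\E\int_0^T\one\{0<\lambda_{\min}(\alpha^\circ)<2\sqrt\delta\}\,dt\Big)^{1/4}.
\end{equation}
Note that $\Theta\to\theta^{1/4}$ as $\delta\to0$. All processes below are considered only up to $\tau_0$.

\subsection{The times with \texorpdfstring{$\chi=0$}{chi=0}}\label{sub:layers}
\emph{Step 1: a rotation.}
Let $\ba_j=(a_0,\dots,a_j,0,\dots,0)$, an $n\times n(J+1)$ matrix. By \eqref{alpha} and the definition of $k$,
\[
s_j/2\le s'_j\le2s_j,\qquad|s'_j-s_j|\le2^j\eps e\,\one_{\{j<k\}}.
\]
Together with \eqref{aj} and \eqref{sqrt}, this gives $|a'_j-a_j|\le C2^j\eps e\,\one_{\{j\le k\}}$. Hence $|\ba'_j-\ba_j|\le C2^k\eps e$ for all $j$.

Since $s'_k=s_k$, both $\ba_k/s_k$ and $\ba'_k/s_k$ have orthonormal rows. There is therefore an orthogonal matrix $O$, acting only on the first $k+1$ blocks, with
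\[
\ba'_kO=\ba_k,\qquad|O-I|\le2^n|\ba'_k-\ba_k|/s_k.
\]
To construct it measurably, move the rows of the first matrix to those of the second one at a time. At each step, rotate in the plane spanned by the current vector and its target, or reflect in the current vector if the two are opposite. This fixes the rows already matched, and it differs from the identity by the distance between the two vectors.

Set $m_j=\ba'_jO-\ba_j$. Then $m_j=0$ for $j\ge k$, and $|m_j|\le C2^k\eps e$ for $j<k$. So, for a suitable $C$,
\begin{equation}\label{mu}
\bchi\,\frac{|m_j|+|s'_j-s_j|}{\eps_j}\le\mu_j:=C\bchi\,2^{-j}8^ke,\qquad0\le j\le J.
\end{equation}
By minimality of $k$, we have $8^{8k}=M^k\le M(1+2R\sqrt{\rho_0})$. The Cauchy--Schwarz inequality, \eqref{moments} and \eqref{Theta} then give
\begin{equation}\label{summu}
\sum_{j=0}^J\Big(\E\int_0^{\tau_0}\mu_j^4\,dt\Big)^{1/2}\le C\Big(\E\int_0^{\tau_0}\bchi M^k\,dt\Big)^{1/4}\Big(\E\int_0^{\tau_0}\bchi e^8\,dt\Big)^{1/4}\le C\Theta.
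\end{equation}

\smallskip\noindent\emph{Step 2: the discrepancies.}
For $0\le j\le J$ define
\begin{equation}\label{Dj}
dD_j=\bchi\big[-\rho_jD_j\,dt+m_j\,d\beta\big],\qquad D_j(0)=0,\qquad y_j=D_j/\eps_j.
\end{equation}
By (C5), $D_J=0$. The diffusion matrix of $y_j$ has norm at most $\mu_j$, and $\langle y_j,\dr y_j\rangle\le-\bchi\rho_j|y_j|^2$.

The processes $y_0$ and $R$ have zero covariation. With $r=|y_0|^2/R^2$, inequality \eqref{Rdrift} gives
\[
\dr\big(|y_0|^4R^{-2}\big)\le\bchi R^{-2}\big[-4\rho_0|y_0|^4+C\mu_0^2|y_0|^2+(\rho_0-2R^{-2})|y_0|^4\big]\le-\bchi r^2+C\mu_0^4.
\]
Thus $\E\int_0^{\tau_0}\bchi r^2dt\le C\E\int_0^{\tau_0}\mu_0^4dt$. Put $\tilde\mu_0^2=\mu_0^2+\bchi M^2r$ and $\tilde\mu_i=\mu_i$ for $i\ge1$. Then the left side of \eqref{summu} is still at most $C\Theta$ with $\tilde\mu$ in place of $\mu$.

Let $c=(16M^2)^{-1}$, and consider pairs $(i,j)$ with $1\le j\le J$ and $i\in\{j-1,j\}$. By \eqref{aj}, $\rho_i\ge c\rho_j$ if $i\ge1$, and $\rho_0\ge c\rho_1-M^2R^{-2}$. In all cases,
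\[
\langle y_i,\dr y_i\rangle\le-c\bchi\rho_j|y_i|^2+\tilde\mu_i^2.
\]
By Lemma \ref{le:barrier}(c) with $p=1$, the process $\Phi_{ij}=(H+\Psi(z_j)^6)|y_i|^2$ satisfies
\[
\dr\Phi_{ij}\le-c\bchi\rho_j\Phi_{ij}+C\Psi(z_j)^6\tilde\mu_i^2.
\]
Apply \eqref{dynkin}, and estimate the last term by the Cauchy--Schwarz inequality, \eqref{moments} and \eqref{summu}. Summing over the pairs gives
\begin{equation}\label{layers}
\sum_{(i,j)}\E\int_0^{\tau_0}\bchi\rho_j\Phi_{ij}\,dt\le C\Theta,\qquad\PP(\tau_1<\tau_0)\le C\Theta,
\end{equation}
where $\tau_1$ is the first time that $\Psi(z_j)|y_i|\ge1/12$ for some pair, capped at $\tau_0$.

\smallskip\noindent\emph{Step 3: the controls.}
Set
\[
L'_j=L_j+D_j-D_{j-1},\qquad z'_j=L'_j/\eps_j=z_j+y_j-2y_{j-1}.
\]
Before $\tau_1$ we have $\Psi(z_j)|z'_j-z_j|\le1/4$, so Lemma \ref{le:barrier}(a) applies. At times before $\tau_1$ with $\chi=0$, let
\[
d\beta'=O\,d\beta+(w_0,\dots,w_J)\,dt,\qquad d\gamma'=d\gamma+w_\gamma\,dt,
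\]
where
\begin{align*}
w_\gamma&=(s'_0-s_0)/\eps,\\
\alpha'w_0&=b-b'-\rho_0D_0,\\
a'_jw_j&=\rho_{j-1}D_{j-1}-\rho_jD_j+\eps_j\big(\rho'_jg(z'_j)-\rho_jg(z_j)\big),\qquad1\le j\le J.
\end{align*}
The first choice makes $R$ solve the primed version of \eqref{R}. With $m_{-1}=0$, we have $(m_j-m_{j-1})\,d\beta=a'_j(O\,d\beta)_j-a_j\,d\beta_j$. So the other choices and \eqref{Dj} give
\begin{equation}\label{matchbad}
\bchi\,(b'\,dt+\alpha'\,d\beta'_0)=\bchi\,dU+dD_0,\qquad
dL'_j=\bchi\big[a'_j\,d\beta'_j-\eps_j\rho'_jg(z'_j)\,dt\big].
\end{equation}

We now bound the cost. Clearly $|w_\gamma|\le\mu_0$. By the two bounds on $|\alpha^{-1}|$ in \eqref{alpha},
\[
|w_0|^2\le C(\theta^2+\rho_0|y_0|^2)\le C(\theta^2+\rho_1\Phi_{01}).
\]
For $j\ge1$, use $|a_j'^{-1}|\le4/s_j$, $\rho_{j-1}\le\rho_j$, $\rho'_j\le4\rho_j$, Lemma \ref{le:barrier}(a), and the consequence $\eps_j|\rho'_j-\rho_j|/s_j\le3\mu_j$ of \eqref{mu}. They give
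\[
|w_j|^2\le C\big(\rho_j\Phi_{jj}+\rho_j\Phi_{j-1,j}+\Psi(z_j)^4\mu_j^2\big).
\]
With $w=(w_0,\dots,w_J,w_\gamma)$, we conclude from \eqref{moments}, \eqref{summu} and \eqref{layers} that
\begin{equation}\label{costbad}
\E\int_0^{\tau_1}\bchi|w|^2\,dt\le C\Theta.
\end{equation}

\subsection{The times with \texorpdfstring{$\chi=1$}{chi=1}}\label{sub:rescale}
In this subsection we abbreviate $z=z_*$, $\rho=\rho_*$ and $\Psi=\Psi(z_*)$. Let $f=b-\eps\rho g(z)$. By \eqref{U} and \eqref{Lstar},
\begin{equation}\label{rescaled}
\chi\,dU+dL_*=\chi\,\hat\alpha\,(d\beta_0+\alpha^{-1}f\,dt).
\end{equation}
Let $D_*$ solve
\begin{equation}\label{Dstar}
dD_*=\chi\big[(\alpha'-\alpha)(d\beta_0+\alpha^{-1}f\,dt)-\eps\rho\,(g(z)-g(z'))\,dt\big],\qquad D_*(0)=0,
\end{equation}
where $y=D_*/\eps$ and $z'=z-y$. This equation is locally Lipschitz. We solve it up to $\tau_2$, the first time that $\Psi|y|\ge1/4$, capped at $\tau_0$. Put $L'_*=L_*-D_*$ and $f'=b'-\eps\rho g(z')$.

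At times before $\tau_2$ with $\chi=1$, we use no rotation and shift only $\beta_0$, by
\[
w_0=\alpha^{-1}f-\alpha'^{-1}f'.
\]
This leaves the right side of \eqref{rescaled} unchanged when all quantities are primed. Also,
\begin{equation}\label{w0}
\alpha'w_0=b-b'+(\alpha'-\alpha)\alpha^{-1}f-\eps\rho\,(g(z)-g(z')).
\end{equation}
Comparing with \eqref{Dstar} and \eqref{rescaled}, we find
\begin{equation}\label{matchgood}
\begin{aligned}
\chi\,(b'\,dt+\alpha'\,d\beta'_0)&=\chi\,dU+dD_*,\\
(\chi\,dU+dD_*)+dL'_*&=\chi\,\hat\alpha\,(d\beta'_0+\alpha'^{-1}f'\,dt).
\end{aligned}
\end{equation}

By (C3), $|f|\le2\eps\rho\Psi^2$. Since $e\le C$ and $\eps\sqrt\rho=\delta$, inequality \eqref{goodmode} gives
\begin{equation}\label{force}
|(\alpha'-\alpha)\alpha^{-1}f|\le C\eps\sqrt\rho\,\Psi^2\qquad\text{when }\chi=1.
\end{equation}
The monotonicity of $g$ then yields
\[
\langle y,\dr y\rangle\le\chi\big(-\rho|y|^2+C\sqrt\rho\,\Psi^2|y|\big)\le\chi\big(-\tfrac12\rho|y|^2+C\Psi^4\big).
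\]
The diffusion matrix of $y$ has norm $\chi e$. Apply Lemma \ref{le:barrier}(c) with $p=2$, $c=1/2$ and $\mu=C\chi\Psi^2$. The process $\Phi=(H+\Psi^{12})|y|^4$ satisfies
\begin{equation}\label{Phigood}
\dr\Phi\le\chi\big(-\tfrac12\rho\Phi+C\Psi^{16}|y|^2\big)\le\chi\big(-\tfrac14\rho\Phi+C\Psi^{20}/\rho\big).
\end{equation}
Here $\rho$ is deterministic and decreasing, $\rho(T)\ge\delta^{-2}$, and $\rho(0)/\rho(T)=\exp(2\lambda T)\le C_\theta$. Lemma \ref{le:barrier}(b) and \eqref{dynkin} give
\[
\E\int_0^{\tau_0}\chi\Psi^{20}\,dt\le\frac{1+CT\rho(0)}{\rho(T)}\le C_\theta.
\]
Applying \eqref{dynkin} to \eqref{Phigood}, we obtain
\begin{equation}\label{goodbounds}
\E\int_0^{\tau_2}\chi\rho^2\Phi\,dt\le C_\theta,\qquad\PP(\tau_2<\tau_0)\le C_\theta/\rho(T)\le C_\theta\delta.
\end{equation}
By \eqref{w0}, \eqref{force} and Lemma \ref{le:barrier}(a), $|\alpha'w_0|\le C\delta(\Psi^2+\sqrt\rho\,\Psi^3|y|)$. Since $\chi'=1$, we have $|\alpha'^{-1}|\le2/\sqrt\delta$. Hence $|w_0|^2\le C\delta(\Psi^4+\rho^2\Phi)$, and
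\begin{equation}\label{costgood}
\E\int_0^{\tau_2}\chi|w|^2\,dt\le C_\theta\delta.
\end{equation}

\subsection{Proof of Proposition \ref{pr:encoder}(iii)}
Use the rotation and controls of Sections \ref{sub:layers} and \ref{sub:rescale} in their respective modes, with $O$ acting trivially on $\gamma$. Let $\tau$ be the minimum of $\tau_1$, $\tau_2$ and the first time that $\int_0^t|w|^2ds=\eta$. After $\tau$, set $O=I$ and $w=0$.

By \eqref{matchbad} and \eqref{matchgood}, the processes
\[
R,\qquad U'=U+D_0+D_*,\qquad L'_*=L_*-D_*,\qquad L'_j=L_j+D_j-D_{j-1}
\]
solve \eqref{R} and \eqref{U}--\eqref{Lj} on $[0,\tau]$, with input $(b',\sigma')$ and noise $Z'$. By pathwise uniqueness,
\[
\Enc(X(0),b',\sigma',Z')=U'+L'_*+\sum_{j=1}^JL'_j=Y+D_J=Y\qquad\text{on }[0,\tau].
\]
Combining \eqref{tau0}, \eqref{layers}, \eqref{costbad}, \eqref{goodbounds} and \eqref{costgood} with Markov's inequality gives
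\[
\PP(\Omega_K,\ \tau<T)\le\eta/4+2\delta+(1+\eta^{-1})(C\Theta+C_\theta\delta).
\]
As $\delta\to0$, the right side tends to $\eta/4+C(1+\eta^{-1})\theta^{1/4}$. For every small $\theta$ we can therefore choose $\delta$ to make it at most $\eta$. Any sufficiently small $\bar\eps$, followed by a large $J$, completes the choice of parameters. \qed

\section{Illustrative examples}\label{sec:examples}

We prove Theorem \ref{th:sharp} by embedding a static feedback loop in the dynamics near time zero. It is well known that the Jacobian of a nonlinear loop can destroy conditional independence \cite{AFN,Spi}.

Let $F(u,z)=|u|+u^+z/2$ on $[-1,1]\times[0,2]$, and extend $F$ by projecting each argument onto its interval. Then $F$ is Lipschitz, takes values in $[0,2]$, and is $\frac12$-Lipschitz in $z$. Let $\xi,\zeta$ be independent and uniform on $[-1,1]$. By contraction, there is a unique solution $(y,z)$ of
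\begin{equation}\label{loop}
y=F(\xi,z),\qquad z=F(\zeta,y).
\end{equation}
Put $p=\one_{\{\xi>0\}}$ and $q=\one_{\{\zeta>0\}}$. Then $|\xi|=2y/(2+pz)$ and $|\zeta|=2z/(2+qy)$. By a change of variables, the joint density of $(p,q,y,z)$ for $(y,z)\in(0,1)^2$ is
\[
\varrho_{pq}(y,z)=\frac1{(2+pz)(2+qy)}\Big(1-\frac{pq\,yz}{(2+y)(2+z)}\Big).
\]
Since $\varrho_{00}\varrho_{11}<\varrho_{01}\varrho_{10}$, the variables $\xi$ and $\zeta$ are not conditionally independent given $(y,z)$.

In both examples the graph is the path $1-2-3-4$, so that $\partial^2\{1\}=\{2,3\}$, and $X(0)=(\xi,0,0,\zeta)$.

\begin{example}[H\"older coefficients]
Let $\varphi(t)=\exp(-1/t)$, $\sigma=0$ and $b_1=b_4=0$. For $t>0$ let
\[
b_2(t,x)=\varphi'(t)F\big(x_1(t),x_3(t)/\varphi(t)\big),\qquad
b_3(t,x)=\varphi'(t)F\big(x_4(t),x_2(t)/\varphi(t)\big),
\]
and let both vanish at $t=0$. For $0\le r<1$ the function $\varphi'\varphi^{-r}$ is bounded. So the drifts are bounded and $r$-H\"older in the state, uniformly in time. One solution is $X=(\xi,y\varphi,z\varphi,\zeta)$. For any solution, $(X_2,X_3)/\varphi$ takes values in $[0,2]^2$. For two solutions, the integral equations show that the supremum distance between these ratios is at most half of itself. Hence the solution is unique. For each $t>0$, observing $X_{\{2,3\}}[t]$ is the same as observing $(y,z)$. Thus $X[t]$ is not a 2MRF, which proves Theorem \ref{th:sharp}(i).
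\end{example}

\begin{example}[Elliptic coefficients]\label{ex:elliptic}
For a real path $x$ let
\[
Q(x)=\limsup_{m\to\infty}\ m\sum_{i=1}^m\big(x(i/m^2)-x((i-1)/m^2)\big)^2.
\]
This depends only on $x[t]$, for every $t>0$. For a Brownian motion $W$, the Borel--Cantelli lemma gives $Q(W)=1$ almost surely. Let $b=0$ and $\sigma_1=\sigma_4=1$. For $t>0$ let
\[
\sigma_2(t,x)=\big(1+F(x_1(0),Q(x_3)-1)\big)^{1/2},\qquad
\sigma_3(t,x)=\big(1+F(x_4(0),Q(x_2)-1)\big)^{1/2},
\]
and let both equal $1$ at $t=0$. Along any solution, $\sigma_2$ and $\sigma_3$ are constant on $(0,\infty)$. So $X_v=\sigma_vW_v$ and $Q(X_v)=\sigma_v^2$ for $v=2,3$, and $(\sigma_2^2-1,\sigma_3^2-1)$ solves \eqref{loop}. The unique solution is therefore
\[
X=\big(\xi+W_1,\ \sqrt{1+y}\,W_2,\ \sqrt{1+z}\,W_3,\ \zeta+W_4\big).
\]
Observing $X_{\{2,3\}}[t]$ is the same as observing $(y,z,W_2[t],W_3[t])$, and the Brownian motions are independent of $(\xi,\zeta)$. So $X_1(0)$ and $X_4(0)$ are conditionally dependent given $X_{\{2,3\}}[t]$. This proves Theorem \ref{th:sharp}(ii).
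\end{example}

\appendix

\section{Proof of the barrier estimates}\label{ap}

\begin{proof}[Proof of Lemma \ref{le:barrier}]
(a) The Jacobian of $g$ is $\Psi^2I+4\Psi^3zz^\top$. It dominates $I$ and has norm at most $5\Psi^3$. If $\Psi(z)|z'-z|\le1/4$, then every $u$ on the segment from $z$ to $z'$ satisfies $1-|u|\ge(1-|z|)/2$. Hence $\Psi(u)\le4\Psi(z)$.

(b) The gradient of $\Psi^q$ is $2q\Psi^{q+1}z$, and its Hessian has norm at most $C\Psi^{q+2}$. Since $|z|^2\Psi^2=\Psi^2-\Psi$, It\^o's formula and \eqref{confined} give
\[
\dr\Psi^q\le\rho\,(-q\Psi^{q+3}+C\Psi^{q+2})\le\rho\,(C_q-\Psi^{q+2}).
\]

(c) Let $q=6p$. We have $\dr|y|^{2p}\le-2c\rho|y|^{2p}+C|y|^{2p-2}\mu^2$. The density of the covariation of $\Psi^q$ and $|y|^{2p}$ is at most
\[
C\sqrt\rho\,\Psi^{q+1}|y|^{2p-1}\mu\le\rho\Psi^{q+2}|y|^{2p}+C\Psi^q|y|^{2p-2}\mu^2.
\]
By the product rule and (b),
\[
\dr\Phi\le C_q\rho|y|^{2p}-2c\rho\,\Phi+C(H+\Psi^q)|y|^{2p-2}\mu^2.
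\]
Take $H=\max\{C_6,C_{12}\}/c$ and use $\Psi\ge1$.
\end{proof}

\end{document}
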